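\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Haus}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tgo}{t\downarrow 0}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Heat content in sets of finite perimeter]{Spectral heat content for stable processes\\ in sets of finite perimeter}
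\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every strictly $\alpha$--stable process in $\R^d$ with $0<\alpha\le1$, we expand the heat content and the spectral heat content of a set of finite perimeter up to the order $t^{1/\alpha}$, at which the surface area appears. No regularity of the boundary is assumed. For symmetric nondegenerate processes, the expansion characterizes finite perimeter. The range of $\alpha$ is optimal: if $\alpha>1$ and $d\geq2$, the spectral heat content of a domain with finite surface area can approach the volume arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}
Let $\X=\{X_t\}_{t\ge0}$ be a strictly $\alpha$--stable L\'evy process in $\R^d$, $d\ge1$. Thus
\[
\E\, e^{i\xi\cdot X_t}=e^{-t\psi(\xi)},\qquad \psi(r\xi)=r^\alpha\psi(\xi)\quad\text{for } r>0 .
\]
We write $\Prob^x$ for its law when started at $x$, and omit the superscript if $x=0$. Unless stated otherwise, $0<\alpha\le1$. The L\'evy measure $\nu$ satisfies $\nu(|z|>r)=c_\nu r^{-\alpha}$ and may be asymmetric or singular. By \cite[Theorem 14.7]{Sato}, $\X$ is the sum of its jumps if $\alpha<1$, while for $\alpha=1$,
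\begin{equation}\label{onestable}
\psi(\xi)=-ib\cdot\xi+\int\left(1-e^{i\xi\cdot z}+i\xi\cdot z\,\one_{|z|\le1}\right)\nu(dz),\qquad \int_{r<|z|\le r'}z\,\nu(dz)=0
\end{equation}
for all $0<r<r'<\infty$. The main example is the rotationally invariant process, for which $\psi(\xi)=|\xi|^\alpha$ and $\nu(dz)=A_{\alpha,d}|z|^{-d-\alpha}dz$. We call $\X$ symmetric and nondegenerate if $\psi(\xi)$ is real and positive for $\xi\ne0$.

Throughout, $\Omega\subset\R^d$ is a Borel set with $0<|\Omega|<\infty$. Its \emph{heat content} and its \emph{spectral heat content} are
\[
\HH_\Omega(t)=\int_\Omega \Prob^x(X_t\in\Omega)\,dx,\qquad
Q_\Omega(t)=\int_\Omega \Prob^x(X_s\in\Omega\text{ for all }0\le s\le t)\,dx .
\]
The perimeter $\Per(\Omega)$ is the total variation of $\one_\Omega$. When it is finite, the perimeter measure $\sigma=\sigma_\Omega=|D\one_\Omega|$ is the restriction of $\Haus$ to the reduced boundary $\partial^*\Omega$, which carries an outer unit normal $\nn$. We then put
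\[
\Per_\psi(\Omega)=\int_{\partial^*\Omega}\re\big(\psi(\nn)^{1/\alpha}\big)\,d\sigma ,
\]
using the principal branch. In the rotationally invariant case, $\Per_\psi=\Per$. Removing a null set leaves $\Per(\Omega)$ unchanged but can change $Q_\Omega$, so a representative of $\Omega$ has to be chosen.

\begin{definition}
The set $\Omega$ is \emph{saturated} if it contains every point at which its Lebesgue density is $1$.
\end{definition}

Lipschitz domains are saturated, and any Borel set becomes saturated after a null set is added. Remark \ref{rmk:sat} describes what happens for other representatives.

Let us recall what is known for the rotationally invariant process. Acu\~na Valverde \cite[Theorem 1.1]{Acu} expanded $\HH_\Omega(t)$ through the order $t^{1/\alpha}$ when $\Omega$ is an interval. For bounded $C^{1,1}$ domains with $d\geq2$, he found the leading term of $|\Omega|-\HH_\Omega(t)$ \cite[Theorem 1.2]{Acu}. It equals
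\begin{equation}\label{regimes}
\frac1\pi\Gamma\Big(1-\frac1\alpha\Big)\Per(\Omega)\,t^{1/\alpha},\qquad \frac1\pi\Per(\Omega)\,t\ln\frac1t,\qquad A_{\alpha,d}\,\mathcal P_\alpha(\Omega)\,t
\end{equation}
for $\alpha>1$, $\alpha=1$ and $\alpha<1$ respectively, where $\mathcal P_\alpha(\Omega)=\int_\Omega\int_{\Omega^c}|x-y|^{-d-\alpha}dy\,dx$. These limits were extended to sets of finite perimeter in \cite{AcuFP,CG}. For such sets and $\alpha<1$, Grzywny and Lenczewska \cite{GL} carried the expansion of $\HH_\Omega$ to the order $t^{1/\alpha}$. These extensions write $\HH_\Omega$ as an integral of the covariogram of $\Omega$, and no such formula is available for $Q_\Omega$.

For $|\Omega|-Q_\Omega(t)$, Theorem 1.3 of \cite{Acu} gives two--sided bounds of the orders in \eqref{regimes}, and it is followed by a conjecture on the expansion. For $\alpha<1$, Grzywny, Park and Song \cite{GPS} identified the term of order $t$ for open sets whose boundary is not hit upon exit, including Lipschitz domains. For $1\le\alpha<2$, Park and Song \cite{PS} found the leading term for bounded $C^{1,1}$ open sets. Intervals are treated in \cite{Acu1d,Park}. Leading terms for other processes are obtained in \cite{KP,LP,Sar}, and \cite{Sar} contains a lower bound for bounded open sets of finite perimeter. For $d\ge2$, these results stop at the first term of $|\Omega|-Q_\Omega(t)$. In particular, they do not reach the surface area when $\alpha<1$.

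We obtain all the terms of $Q_\Omega$ up to and including the surface term. To describe the coefficients, let $T_zf(x)=\one_\Omega(x)f(x+z)$ for $z\in\R^d$ and $f$ vanishing outside $\Omega$. For $n\alpha<1$, set
\begin{equation}\label{qn}
q_n(\Omega)=\int_{(\R^d)^n}\left(\int_\Omega (I-T_{z_1})\cdots(I-T_{z_n})\one_\Omega\,dx\right)\nu(dz_1)\cdots\nu(dz_n).
\end{equation}
We shall see that this integral converges absolutely if $\Per(\Omega)<\infty$. We have $q_0(\Omega)=|\Omega|$, and $q_1(\Omega)=A_{\alpha,d}\mathcal P_\alpha(\Omega)$ in the rotationally invariant case.

\begin{thm}\label{main}
Let $\X$ be strictly $\alpha$--stable with $0<\alpha\le1$, and let $\Omega$ be a saturated set of finite perimeter. Let $N$ be the largest integer with $N\alpha<1$, and put $\mathcal T(t)=\sum_{n=0}^Nq_n(\Omega)(-t)^n/n!$.
\begin{enumerate}
\item[$(i)$] If $1/\alpha\notin\mathbb N$, then
\[
Q_\Omega(t)=\mathcal T(t)-\frac\alpha\pi\,\Gamma\Big(1-\frac1\alpha\Big)\Per_\psi(\Omega)\,t^{1/\alpha}+o(t^{1/\alpha}),\qquad\tgo .
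\]
Moreover, with $C$ depending only on $\X$,
\begin{equation}\label{global}
|Q_\Omega(t)-\mathcal T(t)|\le C\Per(\Omega)\,t^{1/\alpha}\qquad\text{for all }t>0 .
\end{equation}
\item[$(ii)$] If $\alpha=1/m$ with $m\in\{1,2,\dots\}$, then
\[
Q_\Omega(t)=\mathcal T(t)+\frac{(-1)^m}{\pi\,m!}\Per_\psi(\Omega)\,t^m\ln\frac1t+o\Big(t^m\ln\frac1t\Big),\qquad\tgo .
\]
\item[$(iii)$] Both statements hold for $\HH_\Omega$ if $\Per_\psi(\Omega)$ is replaced by $\Per_\psi(\Omega)/\alpha$ and $T_z$ in \eqref{qn} is replaced by the translation $f\mapsto f(\cdot+z)$.
\end{enumerate}
\end{thm}

For the rotationally invariant process, the expansions in $(iii)$ are those of \cite{CG,GL}, with the coefficient of $t^{1/\alpha}$ now in closed form. In particular, the constant $C_\alpha$ of \cite[Theorem 1.1]{Acu} equals $\frac2\pi\Gamma(1-\frac1\alpha)$.

Our second result shows that finite perimeter is also necessary, and that the logarithms disappear on the spectral side. If $\X$ is symmetric and nondegenerate, its semigroup killed outside $\Omega$ has an orthonormal basis of eigenfunctions $\phi_i\in L^2(\Omega)$, with eigenvalues $e^{-t\lambda_i}$. In this case we set $\Per_\psi(\Omega)=\infty$ if $\Per(\Omega)=\infty$. Write
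\[
\Delta_k(\Omega,t)=\sum_{j=0}^k(-1)^j\binom kjQ_\Omega(jt).
\]

\begin{thm}\label{char}
Let $\X$ be symmetric and nondegenerate, $0<\alpha\le1$, and let $\Omega$ be saturated.
\begin{enumerate}
\item[$(i)$] If $\Per(\Omega)<\infty$, then
\[
\lim_{\lambda\to\infty}\lambda^{1/\alpha}\sum_{\lambda_i>\lambda}\Big(\int_\Omega\phi_i\,dx\Big)^2=\frac\alpha\pi\Per_\psi(\Omega).
\]
\item[$(ii)$] For every integer $k>1/\alpha$, whether or not the perimeter is finite,
\[
\lim_{\tgo}\frac{\Delta_k(\Omega,t)}{t^{1/\alpha}}=\frac{\Per_\psi(\Omega)}\pi\int_0^\infty\frac{(1-e^{-\lambda})^k}{\lambda^{1+1/\alpha}}\,d\lambda .
\]
\item[$(iii)$] $\Per(\Omega)<\infty$ if and only if, as $\tgo$, $Q_\Omega(t)$ differs from a polynomial by $O(t^{1/\alpha})$ in the case $1/\alpha\notin\mathbb N$, and by $O(t^{1/\alpha}\ln\frac1t)$ in the case $1/\alpha\in\mathbb N$.
\end{enumerate}
\end{thm}

For the Cauchy process, the conjecture in \cite{Acu} predicts a remainder $O(t)$ in Theorem \ref{main}$(ii)$. We can say exactly which sets of finite perimeter have this property. Let
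\begin{equation}\label{ren}
\mathcal P^{\rm ren}(\Omega)=\lim_{\delta\downarrow0}\left(A_{1,d}\int_\Omega\int_{\Omega^c}\frac{\one_{|x-y|>\delta}}{|x-y|^{d+1}}\,dy\,dx-\frac{\Per(\Omega)}\pi\ln\frac1\delta\right),
\end{equation}
where $A_{1,d}=\Gamma(\frac{d+1}2)\pi^{-(d+1)/2}$. We shall see that this limit exists in $[-\infty,\infty)$.

\begin{thm}\label{cauchy}
Let $\alpha=1$ and let $\Omega$ be a saturated set of finite perimeter.
\begin{enumerate}
\item[$(i)$] We have $\HH_\Omega(t)-Q_\Omega(t)=\frac1\pi\Per_\psi(\Omega)\,t+o(t)$ as $\tgo$.
\item[$(ii)$] If $\psi(\xi)=|\xi|$ and $c_d=\frac12\int_0^1\frac{1-u^{(d-1)/2}}{1-u}\,du$, then
\[
\lim_{\tgo}\frac1t\Big(|\Omega|-Q_\Omega(t)-\frac{\Per(\Omega)}\pi\,t\ln\frac1t\Big)=\mathcal P^{\rm ren}(\Omega)+\frac{1-c_d}\pi\Per(\Omega).
\]
Hence the remainder is $O(t)$ if and only if $\mathcal P^{\rm ren}(\Omega)>-\infty$.
\end{enumerate}
\end{thm}

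For $1<\alpha<2$, the expansion in Theorem \ref{main}$(i)$, read with $N=0$, is the one proved in \cite{PS} for $C^{1,1}$ sets. Its analogue for $\HH_\Omega$ needs only finite perimeter \cite{AcuFP}. One might therefore expect Theorem \ref{main} to hold for all $\alpha$. Our last result disproves this, and shows that the remainder in Theorem \ref{main}$(i)$ is optimal.

\begin{thm}\label{sharp}
Let $d\ge2$ and $\psi(\xi)=|\xi|^\alpha$. Let $\eta$ be any positive function with $\eta(t)\to0$ as $\tgo$.
\begin{enumerate}
\item[$(i)$] If $1<\alpha\le2$, there is a bounded, connected, saturated open set with $\Haus(\partial\Omega)=\Per(\Omega)<\infty$ such that $|\Omega|-Q_\Omega(t)\ge\eta(t)$ for all small $t$.
\item[$(ii)$] If $\alpha<1$ and $1/\alpha\notin\mathbb N$, there is a saturated open set of finite perimeter for which the remainder in Theorem \ref{main}$(i)$ is not $O(\eta(t)t^{1/\alpha})$.
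\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:sat}
Let $\Omega$ be any Borel set of finite perimeter and let $\Omega'$ be its union with its points of density $1$. Then $v(t)=Q_{\Omega'}(t)-Q_\Omega(t)$ is the integral over $x$ of the $\Prob^x$--probability of staying in $\Omega'$ and meeting $\Omega'\setminus\Omega$ during $[0,t]$. The Markov property and the invariance of Lebesgue measure make $v$ subadditive, and $v(0+)$ exists because both contents are monotone. So either $v\equiv0$, or $v(t)\ge ct$ for small $t$ and some $c>0$. In the first case our expansions hold for $\Omega$ itself. In the second case they fail at the order $t$.

For the rotationally invariant process with $\alpha\le1$, sets of finite $\Haus$--measure are polar (see \cite[Chapter III]{Land}). For this process, Theorems \ref{main}--\ref{cauchy} therefore apply to \emph{every open set with $\Haus(\partial\Omega)<\infty$}, saturated or not.
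\end{rmk}

The proof starts from the fact that, for $\alpha\le1$, the range of $\X$ on a bounded time interval is covered by $O(1/r)$ balls of radius $r$. In \S\ref{sec:geo} we show that this yields a first order formula for the volume lost along each single path. That formula cannot simply be averaged, since the diameter of the range has infinite mean. Instead, the $L^p$ estimates of \S\ref{sec:upper} imply that high order differences of $Q_\Omega$ are almost unaffected by large jumps. We compute these differences and deduce Theorem \ref{main} in \S\ref{sec:main}. Theorems \ref{char}, \ref{cauchy} and \ref{sharp} are proved in \S\ref{sec:char}, \S\ref{sec:cauchy} and \S\ref{sec:sharp}.

\section{the volume lost along a single path}\label{sec:geo}
We write $B_r(x)$ for an open ball, and $B_r=B_r(0)$. We use three standard facts about a set $\Omega$ of finite perimeter \cite[\S3.4 and \S3.5]{AFP}.
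\begin{enumerate}
\item[$(a)$] For every ball $B$ of radius $r$, $\min\{|B\cap\Omega|,|B\setminus\Omega|\}\le C_d\,r\,\sigma(B)$.
\item[$(b)$] At $\Haus$--almost every point of $\R^d$, the density of $\Omega$ is $0$, $\frac12$ or $1$.
\item[$(c)$] If $y\in\partial^*\Omega$, then as $\eps\downarrow0$ the sets $(\Omega-y)/\eps$ converge locally in measure to the half--space $\{x\cdot\nn(y)<0\}$, and their perimeter measures converge vaguely to that of the half--space. In particular, $\sup_{r>0}r^{1-d}\sigma(B_r(y))<\infty$.
\end{enumerate}

For a compact set $K$, let $\mathcal N_K(r)$ be the least number of closed balls of radius $r$ that cover $K$. Put
\[
\ell(K)=\sup_{0<r\le\diam K}r\,\mathcal N_K(r),\qquad S(\Omega,K)=\{x\in\Omega:x+K\not\subset\Omega\},
\]
with $\ell(K)=0$ if $K$ is a point. Then $\ell(K)\ge\diam K$ and $\ell(\eps K)=\eps\ell(K)$. The set $S(\Omega,K)=\Omega\cap(\Omega^c-K)$ is analytic, hence Lebesgue measurable.

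For finite $K$, the limit below is a theorem of Kiderlen and Rataj \cite{KR}, who also show that it can fail for countable compact $K$. The covering argument in Step 1 is the one behind the boxing inequality \cite{Gus}.

\begin{prop}\label{geo}
Let $\Omega$ be a saturated set of finite perimeter. Let $K$ be compact, with $0\in K$ and $\ell(K)<\infty$. Then
\begin{gather}
|S(\Omega,K)|\le C_d\,\ell(K)\Per(\Omega),\label{geobound}\\
\lim_{\eps\downarrow0}\eps^{-1}|S(\Omega,\eps K)|=\int_{\partial^*\Omega}\max_{z\in K}(z\cdot\nn)\,d\sigma .\label{geolim}
\end{gather}
\end{prop}

\begin{proof}
The case $K=\{0\}$ is trivial, so by scaling we assume $\diam K=1$. Write $\ell=\ell(K)\ge1$.

{\bf Step 1.} Let $0<\rho\le1$ and $Z\subset\Omega^c$. We claim that
\begin{equation}\label{box}
|B_\rho(z)\setminus\Omega|\le\tfrac14|B_\rho|\ \text{ for all }z\in Z\quad\Longrightarrow\quad|Z-K|\le C\ell\,\sigma(Z+B_\rho),
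\end{equation}
where $|Z-K|$ is the outer measure. For $r\le1$ we have
\begin{equation}\label{sausage}
|B_{5r}(z)-K|\le\mathcal N_K(r)\,|B_{6r}|\le C\ell\,r^{d-1}.
\end{equation}
Thus an $\Haus$--null part of $Z$ contributes nothing. By $(b)$ and saturation, we may assume that $\Omega^c$ has density $\frac12$ or $1$ at every $z\in Z$. By continuity there is $r_z\le\rho$ with $|B_{r_z}(z)\setminus\Omega|=\frac14|B_{r_z}|$, and then $(a)$ gives $r_z^{d-1}\le C\sigma(B_{r_z}(z))$. Vitali's lemma provides a disjoint subfamily of these balls whose fivefold enlargements cover $Z$. Summing \eqref{sausage} over it proves \eqref{box}.

{\bf Step 2.} For every $x\in\R^d$,
\begin{equation}\label{local}
|S(\Omega,K)\cap B_1(x)|\le C\ell\,\sigma(B_3(x)).
\end{equation}
Indeed, if $|B_3(x)\setminus\Omega|\le\frac14|B_1|$, this is \eqref{box} with $\rho=1$ and $Z=B_2(x)\setminus\Omega$. Otherwise $|B_3(x)\cap\Omega|\le4\cdot3^d|B_3(x)\setminus\Omega|$, and $(a)$ gives $|B_3(x)\cap\Omega|\le C\sigma(B_3(x))$. Integrating \eqref{local} in $x$ proves \eqref{geobound}.

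{\bf Step 3.} For a saturated set $D$ of finite perimeter, define
\[
w_D(x)=\int e^{-|x-z|}\,\sigma_D(dz),\qquad J(D)=\int_{S(D,K)}\frac{e^{-|x|}}{w_D(x)}\,dx .
\]
On $B_1(x)$ we have $w_D\ge e^{-4}\sigma_D(B_3(x))$. By \eqref{local}, the integral of $1/w_D$ over $S(D,K)\cap B_1(x)$ is therefore at most $C\ell$. Hence $J(D)\le C\ell$, and the contribution of $\{|x|>L\}$ to $J(D)$ tends to $0$ as $L\to\infty$, uniformly in $D$. A change of variables gives
\[
J\Big(\frac{\Omega-y}\eps\Big)=\frac1\eps\int_{S(\Omega,\eps K)}\frac{e^{-|x-y|/\eps}}{\int e^{-|x-z|/\eps}\,\sigma(dz)}\,dx ,
\]
and the integral of the right side against $\sigma(dy)$ is $\eps^{-1}|S(\Omega,\eps K)|$. Fix $y\in\partial^*\Omega$, and put $D_\eps=(\Omega-y)/\eps$, $\nn=\nn(y)$ and $h=\max_{z\in K}z\cdot\nn$. By dominated convergence, it remains to show that $J(D_\eps)\to h$.

{\bf Step 4.} We first check that $S_\eps=S(D_\eps,K)$ converges locally in measure to the slab $\{-h<x\cdot\nn<0\}$. Choose $z_0\in K$ with $z_0\cdot\nn=h$. The inclusions $D_\eps\setminus(D_\eps-z_0)\subset S_\eps\subset D_\eps$ and $(c)$ give the convergence in $\{x\cdot\nn>-h\}$. For $L>0$ and $0<\rho\le1$, let
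\[
U=B_L\cap\{x\cdot\nn<-h-2\rho\},\qquad G=\overline{B_{L+2}}\cap\{x\cdot\nn\le-\rho\},\qquad Z=(U+K)\setminus D_\eps .
\]
Then $S_\eps\cap U\subset Z-K$ and $Z+B_\rho\subset G$. By $(c)$, both $|G\setminus D_\eps|$ and $\sigma_{D_\eps}(G)$ tend to $0$. So \eqref{box} applies to $D_\eps$ for small $\eps$ and gives $|S_\eps\cap U|\to0$, as required.

By $(c)$, including the growth bound, $w_{D_\eps}(x)$ converges to $w(x)=\int_{\nn^\perp}e^{-|x-z|}d\Haus(z)$. The convergence is locally uniform because $\ln w_{D_\eps}$ is $1$--Lipschitz. Together with the tail estimate of Step 3, this yields
\[
J(D_\eps)\to\int_{-h<x\cdot\nn<0}\frac{e^{-|x|}}{w(x)}\,dx=h .
\]
The last equality holds because $w(x)$ is the integral of $e^{-|\cdot|}$ over the hyperplane $x+\nn^\perp$.
\end{proof}

\section{upper bounds in theorem \ref{main}}\label{sec:upper}
Let $\X^R$ be the process obtained from $\X$ by deleting the jumps larger than $R$, so that $\X^\infty=\X$. Denote its L\'evy measure by $\nu_R$ and its exponent by $\psi_R$. In this section we work with $\X^R$, $1\le R\le\infty$. \emph{All constants are independent of $R$ and $\Omega$.}

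For all $t,r>0$ and $\xi\in\R^d$,
\begin{equation}\label{pruitt}
\Prob\Big(\sup_{s\le t}|X^R_s|>r\Big)\le C\,t\,r^{-\alpha},\qquad|\psi_R(\xi)|\le C|\xi|^\alpha .
\end{equation}
The first bound is Pruitt's \cite{Pru}, and we check its uniformity in $R$. A jump larger than $r$ occurs by time $t$ with probability at most $c_\nu tr^{-\alpha}$. If $\alpha<1$, the remaining jumps have mean total size at most $Ctr^{1-\alpha}$. If $\alpha=1$, what remains is, by \eqref{onestable}, the drift $bt$ plus a martingale with variance at most $Ctr$, and Doob's inequality applies. The second bound follows by splitting the integral defining $\psi_R$ at $|z|=1/|\xi|$. When $\alpha=1$, \eqref{onestable} allows us to move the cutoff there.

Let $K_t$ be the closure of $\{X^R_s:0\le s\le t\}$.

\begin{lem}\label{range}
The variable $W=\sup_{0<r\le1}r\,\mathcal N_{K_1}(r)$ satisfies $\E W^p\le C_p$ for all $p\geq1$. Every compact $K\subset K_1$ satisfies $\ell(K)\le(1+\diam K)W$. Moreover, $\E\,\ell(K_1)^\theta\le C_\theta$ for $0<\theta<\alpha$.
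\end{lem}

\begin{proof}
For $r>0$, define $\tau_0=0$ and
\begin{equation}\label{taus}
\tau_{j+1}=\inf\{s>\tau_j:|X^R_s-X^R_{\tau_j}|>r\},\qquad M(r)=\max\{j:\tau_j\le1\}.
\end{equation}
Then $\mathcal N_{K_1}(r)\le1+M(r)$, and the increments of $(\tau_j)$ are independent copies of $\tau_1$. By \eqref{pruitt}, $\Prob(\tau_1<cr^\alpha)\le\frac12$ for some $c>0$. Hence $\E\exp(-r^{-\alpha}\tau_1)\le e^{-\gamma}$ with a constant $\gamma>0$, and Markov's inequality gives $\Prob(M(r)\ge j)\le\exp(r^{-\alpha}-\gamma j)$. Since $\alpha\le1$, it follows that
\[
\Prob\big(rM(r)\ge u\big)\le\exp\big(-(\gamma u-1)/r\big),\qquad 0<r\le1 .
\]
Summing over $r=2^{-i}$ shows that $W\le2\sup_{i\ge0}2^{-i}(1+M(2^{-i}))$ has an exponential tail. The second assertion holds because $\mathcal N_K(r)\le\mathcal N_K(1)\le W$ for $r\ge1$. The third follows from the first two, \eqref{pruitt} and H\"older's inequality.
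\end{proof}

We next introduce the killed semigroup. Functions on $\Omega$ are extended by zero. For a c\`adl\`ag path $\omega:[0,t]\to\R^d$ with $\omega(0)=0$, let $K(\omega)$ be the closure of its range. Set
\[
T_\omega f(x)=\one_{\{x+K(\omega)\subset\Omega\}}\,f(x+\omega(t)),\qquad P_tf=\E\,T_{X^R|_{[0,t]}}f .
\]
The integrand is jointly measurable for the completed measure, by the projection theorem. A path consisting of one jump $z$ gives the operator $T_z$, and concatenation of paths corresponds to composition of operators. So $(P_t)$ is a contraction semigroup on each $L^p(\Omega)$, $1\le p\le\infty$. By time reversal, its adjoint $(\widehat P_t)$ is the semigroup built in the same way from $-\X^R$.

The spectral heat content of $\X^R$ is
\[
Q^R_\Omega(t)=\langle P_t\one_\Omega,\one_\Omega\rangle=|\Omega|-\E|S(\Omega,K_t)| .
\]
Indeed, closing the range adds only countably many points $z$. Each is a limit of points $z_j$ of the range, and $\one_\Omega(\cdot+z_j)\to\one_\Omega(\cdot+z)$ in $L^1$. Hence the closure affects only a null set of starting points.

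For the rest of this section, $\Omega$ is saturated and has finite perimeter. Let $\mathcal B$ be the space of bounded $f\in BV(\R^d)$ that vanish outside $\Omega$, and put
\[
[f]=|Df|(\R^d)+\|f\|_\infty\Per(\Omega).
\]
The product rule in $BV$ gives $[T_zf]\le2[f]$. By \eqref{geobound},
\begin{equation}\label{onepath}
\|(I-T_\omega)f\|_1\le\|f-f(\cdot+\omega(t))\|_1+\|f\|_\infty|S(\Omega,K(\omega))|\le C\,\ell(K(\omega))\,[f].
\end{equation}
In particular, $\|(I-T_z)f\|_1\le C|z|\,[f]$.

\begin{lem}\label{generator}
The semigroup $(P_t)$ is strongly continuous on $L^1(\Omega)$. If $\alpha<1$ and $f\in\mathcal B$, then
\[
\lim_{\tgo}\frac{f-P_tf}t=\int(I-T_z)f\,\nu_R(dz)\qquad\text{in }L^1(\Omega).
\]
\end{lem}

\begin{proof}
If $R=\infty$, then $\ell(K_t)$ has the law of $t^{1/\alpha}\ell(K_1)$. Also, $\X^R=\X$ on $[0,t]$ with probability tending to $1$ as $\tgo$. So $\ell(K_t)\to0$ in probability for every $R$. Strong continuity follows from \eqref{onepath}, bounded convergence and the density of $\mathcal B$ in $L^1(\Omega)$.

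Let $\alpha<1$ and fix $\delta>0$. Let $V_t$ be the total size of the jumps of size at most $\delta$ in $[0,t]$. It is independent of the larger jumps, and $\E V_t\le Ct\delta^{1-\alpha}$. A path of total variation $V$ has $\mathcal N_{K(\omega)}(r)\le1+V/r$, so $\ell(K(\omega))\le2V$.

If $\omega=X^R|_{[0,t]}$ has no jump larger than $\delta$, then $\|T_\omega f-f\|_1\le CV_t[f]$. If it has exactly one such jump $z$, then $T_\omega=T_{\omega_1}T_zT_{\omega_2}$, where $\omega_1$ and $\omega_2$ have variation at most $V_t$. In that case
\[
\|T_\omega f-T_zf\|_1\le\|(T_{\omega_2}-I)f\|_1+\|(T_{\omega_1}-I)T_zf\|_1\le CV_t[f].
\]
Two or more such jumps occur with probability $O(t^2)$. Therefore, for fixed $\delta$ and $f$,
\[
\Big\|f-P_tf-t\int_{|z|>\delta}(I-T_z)f\,\nu_R(dz)\Big\|_1\le Ct\delta^{1-\alpha}[f]+O(t^2).
\]
Divide by $t$, let $\tgo$, and then let $\delta\downarrow0$.
\end{proof}

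For $\zz=(z_1,\dots,z_n)$, put
\[
u_\zz=(I-T_{z_1})\cdots(I-T_{z_n})\one_\Omega,\qquad|\zz|_*=\min_i|z_i| ,
\]
with $u_\zz=\one_\Omega$ and $|\zz|_*=\infty$ if $n=0$. Then $|u_\zz|\le2^n$ and $[u_\zz]\le2\cdot3^n\Per(\Omega)$. We may apply \eqref{onepath} to any one factor of the product, and bound each factor to its left by $2$ in operator norm. This gives
\begin{align}
\|u_\zz\|_1&\le C_n\min\{\Per(\Omega)|\zz|_*,\,|\Omega|\},\label{min1}\\
\|(I-T_\omega)u_\zz\|_1&\le C_n\Per(\Omega)\min\{|\zz|_*,\,\ell(K(\omega))\}.\label{min2}
\end{align}
Since $\nu^{\otimes n}(|\zz|_*>r)=(c_\nu r^{-\alpha})^n$, the bound \eqref{min1} shows that
\[
f_n=\int u_\zz\,\nu_R^{\otimes n}(d\zz),\qquad0\le n\le N,
\]
converges absolutely in $L^1$. For $R=\infty$ we have $\langle f_n,\one_\Omega\rangle=q_n(\Omega)$. If $n<N$, Lemma \ref{generator} gives $(I-P_t)u_\zz=\int_0^tP_s\int(I-T_z)u_\zz\,\nu_R(dz)\,ds$. Integrating in $\zz$, we obtain
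\begin{equation}\label{dynkin}
(I-P_t)f_n=\int_0^tP_sf_{n+1}\,ds,\qquad0\le n<N .
\end{equation}

\begin{lem}\label{Lp}
If $p\ge1$ and $n\alpha<1/p<(n+1)\alpha$, then
\begin{equation}\label{Lpf}
\|(I-P_t)f_n\|_p\le C\Per(\Omega)^{1/p}\,\E\,\ell(K_t)^{1/p-n\alpha}.
\end{equation}
Consequently, there are $p\in(1,2)$ and an integer $a>1/(2\alpha)$, depending only on $\alpha$, such that
\begin{equation}\label{Lpa}
\|(I-P_1)^a\one_\Omega\|_p^p+\|(I-\widehat P_1)^a\one_\Omega\|_p^p\le C\Per(\Omega).
\end{equation}
\end{lem}

\begin{proof}
The function in \eqref{min2} is bounded by $2^{n+1}$. By Minkowski's inequality, the left side of \eqref{Lpf} is therefore at most
\[
C\Per(\Omega)^{1/p}\,\E\int\min\{|\zz|_*,\ell(K_t)\}^{1/p}\,\nu^{\otimes n}(d\zz)\le C\Per(\Omega)^{1/p}\,\E\int_0^{\ell(K_t)}r^{1/p-1-n\alpha}\,dr .
\]
This proves \eqref{Lpf}. Now choose $p\in(1,2)$ with $1/(p\alpha)\notin\mathbb N$. Let $n$ be the integer part of $1/(p\alpha)$, and let $a=n+1$. Then $n\le N$, and \eqref{dynkin} gives
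\[
(I-P_1)^a\one_\Omega=\Big(\int_0^1P_s\,ds\Big)^n(I-P_1)f_n .
\]
Since $0<1/p-n\alpha<\alpha$, the first term of \eqref{Lpa} is bounded by \eqref{Lpf} and Lemma \ref{range}. The same argument for $-\X$ bounds the second.
\end{proof}

{\bf Proof of \eqref{global}:} Take $R=\infty$. By \eqref{dynkin} and strong continuity, $Q_\Omega\in C^N[0,\infty)$ and $Q_\Omega^{(n)}(t)=(-1)^n\langle P_tf_n,\one_\Omega\rangle$ for $n\le N$. Thus $\mathcal T$ is the Taylor polynomial of $Q_\Omega$, and for all $0<\alpha\le1$,
\begin{equation}\label{taylor}
Q_\Omega(t)-\mathcal T(t)=o(t^N),\qquad\tgo .
\end{equation}
If $1/\alpha\notin\mathbb N$, we may take $p=1$ and $n=N$ in \eqref{Lpf}. Scaling and Lemma \ref{range} give
\[
|Q_\Omega^{(N)}(t)-Q_\Omega^{(N)}(0)|\le C\Per(\Omega)\,t^{1/\alpha-N},
\]
and $N$ integrations yield \eqref{global}.\qed

\section{proof of theorem \ref{main}}\label{sec:main}
From now on we write $\beta=1/\alpha$. We fix $p$ and $a$ as in \eqref{Lpa} and put $k_0=2a$, so that $k_0>\beta$ and $k_0\ge2$. A real polynomial $F(x)=\sum_jc_jx^j$ is divisible by $(1-x)^{k_0}$ exactly when
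\begin{equation}\label{moments}
\sum_jc_j\,j^n=0\qquad\text{for }0\le n<k_0 .
\end{equation}

\begin{prop}\label{key}
Let $\Omega$ be a saturated set of finite perimeter and let $F$ satisfy \eqref{moments}. Then
\[
\lim_{\tgo}t^{-\beta}\sum_jc_j\,Q_\Omega(jt)=\frac{\Per_\psi(\Omega)}\pi\int_0^\infty F(e^{-\lambda})\,\lambda^{-1-\beta}\,d\lambda .
\]
\end{prop}

\begin{proof}
Let $\eps=t^\beta$ and $D=\Omega/\eps$. By scaling,
\begin{equation}\label{scale}
t^{-\beta}Q_\Omega(jt)=\eps^{d-1}Q_D(j),\qquad\eps^{d-1}\Per(D)=\Per(\Omega).
\end{equation}

{\bf Step 1: deleting the large jumps.} Write $F(x)=(1-x)^{2a}G(x)$. Let $P$ be the operator $P_1$ for $\X$ and the set $D$. Put $v=(I-P)^a\one_D$ and $\widehat v=(I-\widehat P)^a\one_D$, so that
\[
\sum_jc_jQ_D(j)=\langle G(P)v,\widehat v\,\rangle .
\]
Let primes denote the same objects for $\X^R$. The two processes agree on $[0,1]$ outside an event of probability at most $c_\nu R^{-\alpha}$. So $P-P'$ has norm at most $CR^{-\alpha}$ on $L^2$ and on $L^\infty$, and the same holds for $G(P)-G(P')$. Since $|v|\le2^a$ and $p<2$, \eqref{Lpa} gives $\|v\|_2^2\le C\Per(D)$ and
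\[
\|v-v'\|_2^2\le\|v-v'\|_\infty^{2-p}\,\|v-v'\|_p^p\le CR^{-\alpha(2-p)}\Per(D).
\]
The same bounds hold for $\widehat v$ and $\widehat v\,'$. By \eqref{scale} we conclude that, uniformly in $\eps$,
\begin{equation}\label{trunc}
\eps^{d-1}\Big|\sum_jc_j\big(Q_D(j)-Q^R_D(j)\big)\Big|\le C_F\,R^{-\alpha(1-p/2)}\Per(\Omega).
\end{equation}

{\bf Step 2: the limit for bounded jumps.} Fix $R<\infty$. As in Lemma \ref{range}, $\ell(K_j)$ is at most $1+\diam K_j$ times a sum of $j$ copies of $W$. The diameter has all moments because the jumps are bounded, so $\E\,\ell(K_j)<\infty$. Proposition \ref{geo} and dominated convergence give
\begin{equation}\label{bdd}
\eps^{d-1}\big(|D|-Q^R_D(j)\big)=\eps^{-1}\E|S(\Omega,\eps K_j)|\longrightarrow\int_{\partial^*\Omega}\E\sup_{s\le j}(\nn\cdot X^R_s)\,d\sigma .
\end{equation}

{\bf Step 3: the one--dimensional computation.} Fix a unit vector $\theta$ and let $Y_s=\theta\cdot X^R_s$. For an integrable random walk started at $0$, the formula of Kac and Spitzer \cite{Kac,Spi} reads $\E\max_{0\le i\le n}S_i=\sum_{i=1}^n\E S_i^+/i$. Apply it to $Y$ along dyadic subdivisions of $[0,j]$. Since $\E Y_s^+$ is continuous and is $O(\sqrt s)$ near $0$, we obtain
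\begin{equation}\label{spitzer}
\E\sup_{s\le j}Y_s=\int_0^1\E Y_{js}^+\,\frac{ds}s .
\end{equation}
The identity $y^+=\frac y2+\frac1\pi\int_0^\infty(1-\cos\xi y)\,\xi^{-2}d\xi$ gives
\begin{equation}\label{fourier}
\E Y_s^+=\frac s2\,\E Y_1+\frac1\pi\int_0^\infty\re\big(1-e^{-s\psi_R(\xi\theta)}\big)\frac{d\xi}{\xi^2}.
\end{equation}
Because $\sum c_j=\sum jc_j=0$, it follows that
\begin{equation}\label{double}
-\sum_jc_j\,\E\sup_{s\le j}Y_s=\frac1\pi\re\int_0^1\int_0^\infty F\big(e^{-s\psi_R(\xi\theta)}\big)\frac{d\xi}{\xi^2}\,\frac{ds}s .
\end{equation}
By \eqref{pruitt}, $|F(e^{-s\psi_R(\xi\theta)})|\le C\min\{1,s\xi^\alpha\}^{k_0}$ uniformly in $R$ and $\theta$. This bound is integrable in \eqref{double} since $k_0\alpha>1$. So, as $R\to\infty$, we may replace $\psi_R(\xi\theta)$ by its limit $\xi^\alpha\psi(\theta)$. Next,
\[
\int_0^\infty F(e^{-\xi^\alpha w})\frac{d\xi}{\xi^2}=\beta\,w^\beta\int_0^\infty F(e^{-\lambda})\,\lambda^{-1-\beta}\,d\lambda .
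\]
This holds for $w>0$ by substitution, and for $\re w\ge0$ by analyticity and continuity. Take $w=s\psi(\theta)$ and use $\int_0^1s^{\beta-1}ds=\alpha$. Then \eqref{double} converges, boundedly in $\theta$, to
\[
\frac1\pi\re\big(\psi(\theta)^\beta\big)\int_0^\infty F(e^{-\lambda})\,\lambda^{-1-\beta}\,d\lambda .
\]
The proposition follows from \eqref{scale}, \eqref{trunc} and \eqref{bdd} by letting $\eps\downarrow0$ and then $R\to\infty$.
\end{proof}

{\bf Proof of parts $(i)$ and $(ii)$:} Let $g$ be the asserted surface term, with $g(0)=0$. Since $\Gamma(-\beta)=-\alpha\Gamma(1-\beta)$, this means
\[
g(t)=\frac{\Per_\psi(\Omega)}\pi\times
\begin{cases}\Gamma(-\beta)\,t^\beta,&\beta\notin\mathbb N,\\[2pt] \frac{(-1)^m}{m!}\,t^m\ln\frac1t,&\beta=m\in\mathbb N.\end{cases}
\]
If $F$ satisfies \eqref{moments}, then
\[
\int_0^\infty F(e^{-\lambda})\,\lambda^{-1-s}\,d\lambda=\Gamma(-s)\sum_{j\ge1}c_j\,j^s .
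\]
This is immediate for $0<s<1$ and extends analytically to $0<s<k_0$. At an integer $s=m$ the right side has the value $\frac{(-1)^m}{m!}\sum_{j\ge1}c_jj^m\ln\frac1j$. In both cases, $t^{-\beta}\sum c_jg(jt)$ is constant and equals the limit in Proposition \ref{key}. Hence, by \eqref{taylor} and \eqref{moments}, the continuous function $\mathcal R=Q_\Omega-\mathcal T-g$ satisfies
\[
\mathcal R(t)=o(t^N),\qquad\sum_jc_j\,\mathcal R(jt)=o(t^\beta).
\]

Let $\Lambda f(t)=f(2t)$. The operator $\prod_{n=0}^{k_0-1}(\Lambda-2^n)$ has the form $f\mapsto\sum c_jf(j\,\cdot)$. It annihilates $t^n$ for $n<k_0$, so its coefficients satisfy \eqref{moments}. Therefore
\[
\prod_{n=0}^{k_0-1}(\Lambda-2^n)\,\mathcal R(t)=o(t^\beta).
\]
We remove the factors one at a time. Let $f$ be obtained by applying some of them to $\mathcal R$. Then $f$ is continuous and $f(t)=o(t^N)$. Suppose that $h=(\Lambda-2^n)f$ is $o(t^\beta)$.

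If $n<\beta$, then $n\le N$, and so $2^{ni}f(2^{-i}t)\to0$ as $i\to\infty$. Telescoping gives
\[
f(t)=\sum_{i\ge1}2^{n(i-1)}h(2^{-i}t)=o(t^\beta).
\]
If $n\ge\beta$, then $f_*(t)=t^{-\beta}|f(t)|$ is locally bounded on $(0,\infty)$ and satisfies
\[
f_*(t)\le2^{\beta-n}f_*(2t)+o(1).
\]
Iterating, we find $f_*(t)\to0$ if $n>\beta$, and $f_*(t)=o(\ln\frac1t)$ if $n=\beta$.

When $\beta\notin\mathbb N$, removing all the factors gives $\mathcal R(t)=o(t^\beta)$. When $\beta=m$, we remove the factor $\Lambda-2^m$ last and obtain $\mathcal R(t)=o(t^m\ln\frac1t)$.\qed

\medskip
{\bf Proof of part $(iii)$:} Redefine $T_\omega f=f(\cdot+\omega(t))$ on $L^p(\R^d)$, and let $\mathcal B$ consist of all bounded functions in $BV(\R^d)$. Then $\HH_\Omega(t)=\langle P_t\one_\Omega,\one_\Omega\rangle$. The bounds $[T_zf]\le2[f]$ and \eqref{onepath} remain true, so the rest of \S\ref{sec:upper} and Step 1 above hold without change. In Step 2 the set $K_j$ becomes $\{0,X_j^R\}$, and the supremum becomes $Y_j^+$. In Step 3 we therefore use \eqref{fourier} without \eqref{spitzer}. This omits the factor $\int_0^1s^{\beta-1}ds=\alpha$, and the proof ends as before.\qed

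\section{proof of theorem \ref{char}}\label{sec:char}
Here $X_t$ has a bounded continuous density $p_t$ with $p_t(0)>0$. For any $\Omega$ of finite measure, the killed operators $P_t$, $t>0$, are commuting, compact, self--adjoint contractions on $L^2(\Omega)$, and $P_t=P_{t/2}^2\ge0$. So they have a common orthonormal eigenbasis, with $P_t\phi_i=e^{-t\lambda_i}\phi_i$ and $\lambda_i\in[0,\infty]$. By Lemma \ref{generator}, the value $\infty$ does not occur for saturated sets of finite perimeter. With $\mu=\sum_i(\int_\Omega\phi_i)^2\delta_{\lambda_i}$, we have
\begin{equation}\label{spec}
\Delta_k(\Omega,t)=\langle(I-P_t)^k\one_\Omega,\one_\Omega\rangle=\int(1-e^{-t\lambda})^k\,\mu(d\lambda).
\end{equation}

{\bf Proof of part $(i)$:} We follow Karamata's method. Let $\mu_t$ be the image of $t^{-\beta}\mu$ under $\lambda\mapsto t\lambda$. Proposition \ref{key} says that, for every polynomial $G$,
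\[
\int G(e^{-\lambda})(1-e^{-\lambda})^{k_0}\,\mu_t(d\lambda)\longrightarrow\frac{\Per_\psi(\Omega)}\pi\int_0^\infty G(e^{-\lambda})(1-e^{-\lambda})^{k_0}\lambda^{-1-\beta}\,d\lambda .
\]
By the Weierstrass theorem, this is weak convergence of finite measures on $[0,1]$ in the variable $x=e^{-\lambda}$. The limit has no atoms, so we may take $G(x)=(1-x)^{-k_0}\one_{x<1/e}$. This gives $t^{-\beta}\mu((1/t,\infty))\to\frac\alpha\pi\Per_\psi(\Omega)$.\qed

\medskip
{\bf Proof of part $(ii)$:} Suppose first that $\Per(\Omega)<\infty$. By $(i)$, $\mu_t((\lambda,\infty))$ is at most $C_\Omega\lambda^{-\beta}$ and converges to $\frac\alpha\pi\Per_\psi(\Omega)\lambda^{-\beta}$. The assertion follows from \eqref{spec} by integration by parts and dominated convergence.

To cover infinite perimeter, it suffices to prove that for every $\Omega$,
\begin{equation}\label{converse}
\Per(\Omega)\le C\liminf_{\tgo}t^{-\beta}\Delta_k(\Omega,t).
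\end{equation}
We count cubes, in the spirit of \cite{ABBF}. By scaling, there are $\kappa_1,\kappa_2>0$ such that, with $r=\kappa_1t^\beta$, we have $p_t(z)\ge2\kappa_2r^{-d}$ for $|z|\le2\sqrt d\,r$. Divide $\R^d$ into a grid of cubes of side $r$. Let $\Omega_r$ be the union of the cubes of which $\Omega$ fills more than half. The cube averages of $\one_\Omega$ converge to $\one_\Omega$ in $L^1$, so $\one_{\Omega_r}\to\one_\Omega$ in $L^1$.

Put $B=I-P_t$. Each boundary face of $\Omega_r$ separates a cube $U$ with $|U\cap\Omega|>r^d/2$ from a cube $U'$ with $|U'\setminus\Omega|\ge r^d/2$. On $U\cap\Omega$ we have $B\one_\Omega(x)\ge\Prob^x(X_t\in U'\setminus\Omega)\ge\kappa_2$. Therefore
\begin{equation}\label{faces}
r\Per(\Omega_r)\le4d\,|\{B\one_\Omega\ge\kappa_2\}| .
\end{equation}
Let $A=L^{-1}\sum_{j=0}^{L-1}P_t^j$, where $L\ge2^{k+2}/\kappa_2$ is a fixed integer. Then $I-A=BV$, where $V$ is a fixed polynomial in $P_t$. Also $BA=(I-P_t^L)/L$ has norm at most $2/L$ on $L^\infty$. From $I=(I-A)^k+A\sum_{i<k}(I-A)^i$ we get
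\[
B\one_\Omega=BV^kB^k\one_\Omega+v,\qquad\|v\|_\infty\le2^{k+1}/L\le\kappa_2/2 .
\]
Chebyshev's inequality and $0\le B\le I$ now give
\[
|\{B\one_\Omega\ge\kappa_2\}|\le C\|B^k\one_\Omega\|_2^2\le C\Delta_k(\Omega,t).
\]
With \eqref{faces} and the lower semicontinuity of the perimeter, this proves \eqref{converse}.\qed

\medskip
{\bf Proof of part $(iii)$:} One implication is Theorem \ref{main}. For the other, fix an integer $k>\beta$. If $\beta\notin\mathbb N$, the hypothesis gives $\Delta_k(\Omega,t)=O(t^\beta)$, and \eqref{converse} applies. If $\beta=m$, it gives $\Delta_m(\Omega,t)=O(t^m\ln\frac1t)$. Since
\[
\int_t^\infty(1-e^{-s\lambda})^k s^{-m-1}\,ds\le C\min\{\lambda,1/t\}^m\le Ct^{-m}(1-e^{-t\lambda})^m ,
\]
formula \eqref{spec} yields $\int_t^1s^{-m}\Delta_k(\Omega,s)\frac{ds}s=O(\ln\frac1t)$. So the right side of \eqref{converse} is again finite.\qed

\section{cauchy processes}\label{sec:cauchy}
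In this section $\alpha=1$, and we prove Theorem \ref{cauchy}.

\medskip
{\bf Proof of part $(i)$:} By scaling, $\HH_\Omega(t)-Q_\Omega(t)=\E|E_t|$, where
\[
E_t=S(\Omega,tK_1)\setminus S(\Omega,t\{0,X_1\})=\{x:\ x\in\Omega,\ x+tX_1\in\Omega,\ x+tK_1\not\subset\Omega\}.
\]
By \eqref{geolim}, almost surely $t^{-1}|E_t|\to\int\zeta(\nn)\,d\sigma$, where $\zeta(\theta)=\sup_{s\le1}\theta\cdot X_s-(\theta\cdot X_1)^+$.

To dominate $t^{-1}|E_t|$, we cut the path at its one large displacement. With the notation \eqref{taus}, let $\rho$ be the least integer $r\ge1$ for which $M(r)\le1$. By the strong Markov property and \eqref{pruitt}, for integers $r\ge1$,
\begin{equation}\label{rho}
\Prob(\rho>r)\le\Prob(M(r)\ge2)\le\Prob(M(r)\ge1)^2\le Cr^{-2}.
\end{equation}
Cut the path at $\min\{\tau_1,1\}$, where $\tau_1$ corresponds to $r=\rho$. This gives $K_1=K'\cup K''$, where $K'\ni0$ and $K''\ni X_1$ are compact sets of diameter at most $2\rho$. Then
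\[
E_t\subset S(\Omega,tK')\cup\big(S(\Omega,t(K''-X_1))-tX_1\big).
\]
By \eqref{geobound} and Lemma \ref{range}, $t^{-1}|E_t|\le C\rho W\Per(\Omega)$. This bound is integrable by \eqref{rho} and H\"older's inequality. It remains to show that $\E\zeta(\theta)=\frac1\pi\re\psi(\theta)$ for every unit vector $\theta$.

Define $\zeta_R$ and $\rho_R$ in the same way for $\X^R$. The decomposition above shows that $0\le\zeta_R(\theta)\le2\rho_R$, and \eqref{rho} holds uniformly in $R$. So the $\zeta_R(\theta)$ are uniformly integrable, and $\E\zeta_R(\theta)\to\E\zeta(\theta)$ as $R\to\infty$. By \eqref{spitzer} and \eqref{fourier},
\[
\E\zeta_R(\theta)=\frac1\pi\re\int_0^1\int_0^\infty\left[\frac{1-e^{-s\psi_R(\xi\theta)}}s-\big(1-e^{-\psi_R(\xi\theta)}\big)\right]\frac{d\xi}{\xi^2}\,ds .
\]
The bracket has modulus at most $C\min\{\xi^2,\xi,1/s\}$, which is integrable here. In the limit we may thus replace $\psi_R(\xi\theta)$ by $\xi w$, where $w=\psi(\theta)$. For $w>0$, integration by parts turns the inner integral into
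\[
w\int_0^\infty(e^{-s\xi w}-e^{-\xi w})\frac{d\xi}\xi=w\ln\frac1s .
\]
By analyticity and continuity, the inner integral equals $w\ln\frac1s$ for all $\re w\ge0$. Since $\int_0^1\ln\frac1s\,ds=1$, the proof is complete.\qed

\medskip
{\bf Proof of part $(ii)$:} By $(i)$, it suffices to expand $\HH_\Omega$. As in \cite{AcuP}, we use the covariogram. Let $\gamma(z)=|S(\Omega,\{0,z\})|$. Since $\gamma(z)\le j\gamma(z/j)$ for every positive integer $j$, \eqref{geolim} gives $\gamma(z)\le\int(z\cdot\nn)^+d\sigma$. Moreover, $A_{1,d}\int_{\mathbb S^{d-1}}(\theta\cdot\nn)^+d\theta=\frac1\pi$. Hence
\[
\Phi(r)=\frac{A_{1,d}}r\int_{\mathbb S^{d-1}}\gamma(r\theta)\,d\theta-\frac{\Per(\Omega)}\pi\,\one_{r<1}
\]
is nonpositive on $(0,1)$, and $0\le\Phi(r)\le C|\Omega|/r$ on $(1,\infty)$. So the limit \eqref{ren} exists and equals $\int_0^\infty\Phi(r)\frac{dr}r\in[-\infty,\infty)$. From $p_t(z)=A_{1,d}\,t\,(t^2+|z|^2)^{-(d+1)/2}$ we get
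\[
\frac{|\Omega|-\HH_\Omega(t)}t=\frac{\Per(\Omega)}\pi\int_0^1\frac{r^d\,dr}{(t^2+r^2)^{(d+1)/2}}+\int_0^\infty\frac{\Phi(r)\,r^d\,dr}{(t^2+r^2)^{(d+1)/2}} .
\]
The last integral tends to $\mathcal P^{\rm ren}(\Omega)$, by monotone convergence on $(0,1)$ and on $(1,\infty)$. With $u=r^2/(t^2+r^2)$, the first integral becomes
\[
\frac12\int_0^{1/(1+t^2)}\frac{u^{(d-1)/2}}{1-u}\,du=\ln\frac1t-c_d+o(1).
\]
Adding the term from $(i)$ finishes the proof.\qed

\begin{rmk}
Both alternatives in Theorem \ref{cauchy}$(ii)$ occur when $d\ge2$. For a bounded $C^{1,1}$ domain, the divergence theorem gives
\[
\gamma(z)=-\int_0^1\int(z\cdot\nn(y))\,\one_\Omega(y+sz)\,\sigma(dy)\,ds .
\]
By the interior and exterior ball conditions, $\one_\Omega(y+sz)=\one_{z\cdot\nn(y)<0}$ unless $|z\cdot\nn(y)|\le C_\Omega|z|^2$. So $\Phi(r)=O(r)$, and $\mathcal P^{\rm ren}(\Omega)$ is finite.

On the other hand, take a union of well separated balls of radii $r_i<1$, with $\sum r_i^{d-1}<\infty$ and $\sum r_i^{d-1}\ln\frac1{r_i}=\infty$. Each ball contributes at most its volume to $\gamma$. Hence $\Phi(r)\le-c\sum_{r_i<cr}r_i^{d-1}$ on $(0,1)$, and $\mathcal P^{\rm ren}(\Omega)=-\infty$.
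\end{rmk}

\section{proof of theorem \ref{sharp}}\label{sec:sharp}
{\bf Case $1<\alpha\le2$:} We use a variant of the crushed ice construction (see \cite{RT}). For $n\ge1$, let
\[
U_n=\{1-2^{-n}<|x|<1-2^{-n-1}\},\qquad h_n=2^{-n-4}.
\]
Let $U_n'$ be the set of points of $U_n$ at distance more than $3h_n$ from $\partial U_n$, and let $v_n=|U_n'|>0$. Choose $t_n\downarrow0$ such that $\Prob(\sup_{s\le t_n}|X_s|>h_n)\le\frac14$ and $\eta\le v_{n+1}/2$ on $(0,t_n]$.

Fix $n$. For small $\delta<h_n$, define $r<\delta/2$ by $r^{d-1}=\delta^d$. Let $F_n$ be the union of those closed balls of radius $r$ with centres in $\delta\mathbb Z^d$ that lie in $U_n$. There are at most $C2^{-n}\delta^{-d}$ of them. Their total surface area is thus at most $C2^{-n}$, and $|F_n|\to0$ as $\delta\to0$.

Take $0\le\chi\in C_c^\infty(B_1)$ with integral $1$, and put
\[
f(x)=\sum_{k\in\mathbb Z^d}\Big(\frac\delta r\Big)^d\chi\Big(\frac{x-\delta k}r\Big),\qquad Z(x)=\int_0^{t_n}f(x+X_s)\,ds .
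\]
The periodic function $f$ has mean $1$ and Fourier coefficients $\widehat\chi(2\pi rk/\delta)$. Also, $\E|\int_0^te^{i\xi\cdot X_s}ds|^2\le2t|\xi|^{-\alpha}$. By Parseval's identity and $|k|^{-\alpha}\le|k|^{-1}$, the mean of $\E(Z(x)-t_n)^2$ over a period cell is at most
\[
Ct_n\delta^\alpha\sum_{k\ne0}\frac{|\widehat\chi(2\pi rk/\delta)|^2}{|k|}\le Ct_n\delta^\alpha\Big(\frac\delta r\Big)^{d-1}=Ct_n\delta^{\alpha-1}.
\]
Since $\alpha>1$, Chebyshev's inequality lets us fix $\delta$ so small that
\[
|F_n|+\int_{U_n'}\Prob(Z(x)=0)\,dx\le v_n/4 .
\]

Set $\Omega=B_1\setminus\bigcup_nF_n$. The removed balls are disjoint and locally finite in $B_1$, so $\Omega$ is open, connected and saturated. Its boundary is a disjoint union of spheres of finite total area, and this area equals $\Per(\Omega)$.

If $x\in U_n'$, $Z(x)>0$ and $\sup_{s\le t_n}|X_s|\le h_n$, then the path from $x$ meets $F_n$ by time $t_n$. Therefore $|\Omega|-Q_\Omega(t_n)\ge v_n/2$. For $t_{n+1}\le t\le t_n$, monotonicity gives $|\Omega|-Q_\Omega(t)\ge v_{n+1}/2\ge\eta(t)$.\qed

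\medskip
{\bf Case $\alpha<1$, $1/\alpha\notin\mathbb N$:} We may assume that $\eta$ is nondecreasing near $0$. Fix an integer $k>\beta$ and write the limit in Theorem \ref{char}$(ii)$ as $c\Per(\Omega)$, with $c>0$.

We take $\Omega=\bigcup_{n\ge1}\Omega_n$, where $\Omega_n\subset B_1(3ne_1)$ is a finite union of open balls with disjoint closures and $\Per(\Omega_n)=2^{-n}$. Since $d\ge2$, the volume of $\Omega_n$ can be made as small as we wish. Once $D_n=\Omega_1\cup\dots\cup\Omega_n$ has been chosen, pick $t_n<1/n$ with
\[
\eta(kt_n)\le4^{-n},\qquad\big|t_n^{-\beta}\Delta_k(D_n,t_n)-c\Per(D_n)\big|\le4^{-n}.
\]
Then require $|\Omega_i|\le2^{-i}4^{-n}t_n^\beta$ for all $i>n$.

A path that stays in $\Omega$ and visits $\Omega\setminus D_n$ either starts there or lands there after a jump of size at least $1$. By the invariance of Lebesgue measure,
\[
0\le Q_\Omega(s)-Q_{D_n}(s)\le(1+c_\nu s)\,|\Omega\setminus D_n|\le(1+c_\nu s)\,4^{-n}t_n^\beta .
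\]
It follows that
\[
t_n^{-\beta}\Delta_k(\Omega,t_n)=c\Per(\Omega)-c\,2^{-n}+O(4^{-n}).
\]
A remainder $O(\eta(t)t^\beta)$ in Theorem \ref{main}$(i)$ would instead give $c\Per(\Omega)+O(4^{-n})$, a contradiction.\qed

\end{document}
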